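# A test for non-stationarity in gravitational wave data with a false alarm guarantee for every noise spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

An automated monitor of stationarity needs a threshold that can be set before the noise has been characterized. Mohanty's time-frequency test offers one, but its robustness rests on simulations of a few noise models, and it needs bursts about three times stronger than an ideal test does. We study a test that divides the power in a time-frequency pixel by a triangularly weighted average of nearby power. Its worst-case false alarm probability over all stationary Gaussian sequences is found exactly, for finite windows and with no condition on the spectrum. Related bounds are proved for tiles of pixels and for non-Gaussian linear noise, and a simple veto covers every stationary noise. At one false alarm per hour, with the frequency band unknown, the amplitude penalty is at most 1.18 for a short Gaussian pulse and 1.64 for any fixed waveform lasting up to two seconds in moderately colored noise. At vanishing false alarm probability the tile test reaches the sensitivity of the matched filter.

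## I. Introduction

A gravitational wave observatory records far more channels than anyone can model individually. Bursts in these channels must be flagged automatically and at a known false alarm rate, although the noise may contain steep slopes and narrow lines.

Mohanty [1] posed this problem and proposed a $t$-test between the periodograms of two data segments, followed by a clustering veto. In simulations of four noise models the false alarm rate varied by up to about 50%. The bursts had to be about 3 times larger in amplitude than for an ideal test that knows the noise and the band. An analytical treatment was left open, and strong narrowband noise was expected to trigger any test for short transients.

Later monitors use other two-sample tests [2], excess power [3,4], or tests of Gaussianity on whitened data [5,6]. The closest to ours divide a filter output by its locally estimated variance [7,8]. Their calibration relies on simulation, measured backgrounds, or an adequate estimate of the power spectral density (PSD).

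The same normalization is classical in radar, where the standard exact formulas assume reference data that are independent of the tested data [9,10]. Statistical tests of stationarity, including recent self-normalized ones, are generally calibrated asymptotically under weak dependence [11,12]. The distinction matters, since standard autocorrelation-robust tests of a mean can have worst-case false alarm probability one over stationary Gaussian noise [13].

We show that local normalization with a two-sided triangular window has a finite-sample guarantee **for every spectrum**, and that the guarantee costs little sensitivity. We know of no earlier result of this kind. Its nearest relatives are self-normalized bounds for independent observations of unequal variance [14,15].

Section II states the problem. Section III describes the test and the inequality behind it. Section IV gives the false alarm and detection results, and Section V discusses their limits. The remaining proofs are in the Appendix. All numbers given for the new test come from the formulas derived here, and no simulations are used.

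## II. Formal statement of the problem

The data are stationary noise $x_t$, sampled at a rate $f_s$, possibly with a short burst added. We consider three null hypotheses.

- $\mathcal G$: the noise is zero-mean, stationary and Gaussian. Its spectral measure is arbitrary, so lines and long memory are allowed.
- $\mathcal L$: the noise is $x_t=\sum_k\psi_{t-k}\xi_k$, with arbitrary $\psi\in\ell^2$. The innovations $\xi_k$ are independent and identically distributed, with mean zero and variance one.
- $\mathcal S$: the noise is any strictly stationary process.

A test has *level* $\alpha$ over a class if each decision is a false alarm with probability at most $\alpha$, for every noise in the class. The mean false alarm rate is then at most $\alpha$ times the rate of decisions, however the decisions are correlated.

As in [1], the *ideal test* knows the band and the noise variance, and thresholds the squared envelope of the band-passed data. The *amplitude penalty* $\kappa$ of another test is the factor by which a burst must be amplified to obtain the ideal test's detection probability at the same false alarm rate.

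## III. Description of the test

### A. The cell-averaging test

Let $X_1,\dots,X_n$ be independent circular complex Gaussian variables of equal variance. Then $|X_1|^2/\sum_j|X_j|^2$ has the Beta$(1,n-1)$ distribution. The ratio of $|X_1|^2$ to the average power therefore exceeds $\eta$ with probability

$$\alpha_n(\eta)=(1-\eta/n)^{n-1}. \tag{1}$$

This is the cell-averaging formula [9]. We will keep the formula and remove the assumption of independence.

### B. An outline of the test

Fix an integer $n$ and define weights that sum to one,

$$w_j=\frac{n-|j|}{n^2},\qquad |j|<n .$$

All filters below are linear, time invariant, and chosen independently of the data being tested.

**Pixel test.**

1. Apply a filter whose pass band lies inside $(0,f_s/2)$ and which rejects negative frequencies. Sample its complex output at regular intervals to obtain *pixels* $X_j$.
2. Compute
$$V_j=\sum_i w_i|X_{j+i}|^2,\qquad T_j=|X_j|^2/V_j ,$$
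with $0/0=0$. The tested pixel is included in $V_j$.
3. Declare a burst if $T_j>\eta$.
4. Repeat for each band of interest, dividing the allowed false alarm rate among the bands.

Under $\mathcal G$ the pixels form a stationary circular Gaussian sequence.

**Tile test.** Let $Y_j\in\mathbb R^D$ collect the outputs of any $D$ real filters at step $j$. Examples are the quadratures of several pixels, or $D$ raw samples. Finite impulse response filters are allowed. For a parameter $p\ge1$, compute

$$R_j=\sum_i w_iY_{j+i}Y_{j+i}^{T},\qquad \Omega_j=\left(\frac{\lambda_{\min}(R_j)^D}{\det R_j}\right)^{1/2},\qquad U_j=\Omega_j^{1/p}\,Y_j^TR_j^{-1}Y_j .$$

Set $U_j=0$ if $R_j$ is singular. The statistic $U_j$ is the whitened energy of the tile, reduced when $R_j$ is badly conditioned. Declare a burst if

$$U_j>\left[\frac{m_p(D)}{\alpha}\right]^{1/p},\qquad m_p(D)=\frac{2^p\,\Gamma(p+D/2)}{\Gamma(D/2)} . \tag{2}$$

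Here $m_p(D)$ is the $p$th moment of $\chi^2_D$.

**Optional veto.** Let $S_j$ be the largest statistic at step $j$ over all bands. Keep an alarm only if $S_j>S_i$ whenever $0<|i-j|\le M$.

### C. Why is this test robust?

Strong correlation makes $V_0$ a poor estimate of the variance. It also makes a large $X_0$ raise its neighbors, and hence $V_0$. The following lemma is what lets the second effect compensate for the first.

Let $c_j$ be vectors in a real or complex Hilbert space whose inner products $c_i^*c_j$ depend only on $i-j$. Put $C=\sum_jw_jc_jc_j^*$, restricted to the span of the $c_j$ with $|j|<n$. For $s>0$ define

$$h(s)=s\,c_0^*(1+sC)^{-1}c_0,\qquad L(s)=\ln\det(1+sC),\qquad d(s)=sL'(s)=\operatorname{tr}\frac{sC}{1+sC}.$$

**Lemma.** $h(s)\le d(s)\le L(s)$.

*Proof.* For $0\le k<n$ let $C_k=n^{-1}\sum_{j=-k}^{n-1-k}c_jc_j^*$. The triangular weights give $C=n^{-1}\sum_kC_k$. By operator convexity of the inverse, followed by a shift of indices,

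$$h\le\frac sn\sum_k c_0^*(1+sC_k)^{-1}c_0=\frac sn\sum_k c_k^*(1+sC_0)^{-1}c_k=\operatorname{tr}\frac{sC_0}{1+sC_0}.$$

All the $C_k$ have the same eigenvalues, so the right side equals $n^{-1}\sum_k\operatorname{tr}[1-(1+sC_k)^{-1}]$. Operator convexity bounds this by $d$. Finally, $d\le L$ because $y/(1+y)\le\ln(1+y)$. ∎

Averaging over window positions is an idea from Nikolskii-type inequalities for exponential sums [16]. In the terminology of [17], $h$ is a ridge leverage score, up to normalization, and $d$ is a statistical dimension.

## IV. Statistical characterization of the test

### A. False alarm probability

**Theorem 1.** Let $2\le\eta<n$. Over all zero-mean stationary circular Gaussian sequences,

$$\max\,\mathrm P(T_0>\eta)=(1-\eta/n)^{n-1}\le e^{-\eta}.$$

The maximum is attained by $n$ independent pixels repeated periodically, that is, by a comb of $n$ equal lines.

The threshold given by Eq. (1) is thus valid for every spectrum and cannot be lowered. By conditioning, it is also valid for Gaussian noise whose spectrum is itself random.

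The bound is nearly attained by white noise too. An alarm occurs exactly when

$$|X_0|^2>\tau V',\qquad V'=\frac{n}{n-1}\sum_{j\ne0}w_j|X_j|^2,\qquad \tau=\frac{\eta(n-1)}{n-\eta}=(n-1)\left(\alpha^{-1/(n-1)}-1\right), \tag{3}$$

where $\alpha=\alpha_n(\eta)$. For independent pixels of unit variance, Jensen's inequality gives a false alarm probability $\mathrm Ee^{-\tau V'}\ge e^{-\tau}$. With $n=400$ and $\alpha=1/144000$, this is at least $0.83\alpha$.

The test of [1] has no such bound. Take its parameters: segments of length $l_l=0.5$ s, $N=7$ subsegments of length $l_s=0.064$ s, and lag $\epsilon=3$. Let the noise be two Gaussian lines, at 250 Hz and $(250+\delta)$ Hz. The carrier has the same phase at the start of every subsegment. To first order in $\delta$, the 250 Hz periodogram is therefore linear in the starting time, with almost surely nonzero slope. The slope cancels from the $t$-statistic, and

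$$|t|\to\epsilon\,\frac{l_l}{l_s}\sqrt{\frac6{N+1}}\approx20\qquad(\delta\to0).$$

The thresholds used in [1] are below 2. Any given pixel in that row is thus flagged, and survives the clustering veto, with probability tending to one. Theorem 1 holds for this noise.

**Theorem 2.** Under $\mathcal G$, for all $n$, $D$ and $p\ge1$,

$$\mathrm E\,U_0^p\le m_p(D).$$

Hence the tile test (2) has level $\alpha$.

For non-Gaussian noise, suppose the filters have bounded responses confined to a fraction $b$ of the Nyquist band. Put

$$\theta_0=\sqrt{2pb},\qquad \mathcal M(\theta)=\mathrm Ee^{\theta\xi_0},\qquad \phi_\theta(y)=\mathcal M(\theta+iy)/\mathcal M(\theta),$$

and define

$$K_1=\sup_{0<|\theta|\le\theta_0}\frac{2\ln\mathcal M(\theta)}{\theta^2},\qquad \Lambda=\max\Big\{1,\ \sup_{|\theta|\le\theta_0,\ 0<a\le b}\int\frac{|\phi_\theta(\sqrt a\,y)|^{1/a}}{\sqrt{2\pi}}\,dy\Big\}.$$

**Theorem 3.** Suppose $K_1<\infty$ and $2\ln\Lambda<1$, and set $K=K_1/(1-2\ln\Lambda)$. Under $\mathcal L$, for every $\psi$ and $n$,

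$$\mathrm E\,U_0^p\le2K^pm_p(D).$$

Multiplying the threshold (2) by $2^{1/p}K$ therefore gives level $\alpha$. If the innovations have a bounded density and $\mathcal M$ is finite near zero, then $K\to1$ as $pb\to0$.

This turns the central limit argument of [1] into a tail bound that is uniform over spectra. For the exponential innovations simulated there,

$$K\le\frac{1}{(1-\theta_0)\,[1-2\ln(1+\theta_0)+\ln(1-2b)]}, \tag{4}$$

when both factors are positive. A 1 Hz band at $f_s=16384$ Hz, with $p=16$, gives $K<1.22$. For wide bands Eq. (4) gives no bound, and the veto is needed.

**Proposition 4.**

(a) With the veto, the test has level $1/(M+1)$ over $\mathcal S$.

(b) Suppose a time-invariant test decides from $H$ consecutive samples and has level $\alpha$ over $\mathcal S$. Then it detects a burst of $\ell$ samples, added to stationary noise, with probability at most $(H+\ell-1)\alpha$, whatever the amplitude.

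*Proof.* (a) At most one alarm survives in any $M+1$ consecutive steps, and by stationarity all steps have the same alarm probability.

(b) Repeat the burst with period $P=H+\ell-1$ and a uniformly random offset. The resulting data are stationary, so the alarm probability averaged over the $P$ offsets is at most $\alpha$. Each window meets exactly one copy of the burst, and these offsets give all $P$ windows that meet a single burst. Summing over them proves the claim. ∎

Part (a) is ordinary trigger clustering. Part (b) shows that its long memory cannot be avoided. A useful test with short memory must restrict the null hypothesis, as Theorems 1–3 do.

### B. Detection probability

Let $Z_j$ be the noise pixels, stationary circular Gaussian with unit variance. Detection means an alarm at a pixel occupied by the burst. The ideal test thresholds $|X_j|$ at $u_0=\sqrt{\ln(1/\alpha_0)}$, where $\alpha_0$ is its false alarm probability per pixel.

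**Theorem 5.**

(a) Add to one pixel an independent circular Gaussian pulse of variance $\gamma$. For every spectrum, the pixel test detects it with probability at least $e^{-\tau/\gamma}$. At detection probability $P_d>\alpha_0$,

$$\kappa^2\le\frac{\tau}{u_0^2-\ln(1/P_d)}. \tag{5}$$

(b) Suppose the PSD of $Z_j$ is at most $G$ times its mean. Let the burst $Aq_j$ be any fixed waveform confined to $\ell<n/\eta$ consecutive pixels, and suppose the ideal test misses it with probability $P_0$. Choose $\nu>0$ and $0<P_*<1$, and set

$$u_*=\sqrt{\ln\frac{\ell}{1-P_*}},\qquad u_1=\Big(1+\sqrt{G\nu/n}\Big)\sqrt{\frac{\eta}{1-\ell\eta/n}},\qquad k=\frac{u_1-u_*}{u_0-u_*}.$$

If $u_*<u_0\le u_1$, the pixel test misses $kAq_j$ with probability at most $P_0^kP_*^{1-k}+e^{-\nu}$.

(c) For noise and duration as in (b), a burst having a pixel of modulus at least $u_1+\delta$ is detected with probability at least $\Phi(\sqrt2\,\delta)-e^{-\nu}$. Here $\Phi$ is the standard normal distribution function.

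Table I uses the operating point of [1]: 20 Hz bands, 40 pixels per second, one false alarm per hour, and $P_d=0.8$. Thus $\alpha_0=1/144000$. When the band is unknown, we search 49 half-overlapping bands covering 0–500 Hz, one of which contains the burst, and take $\alpha=\alpha_0/49$. The ideal test is always told the band.

**Table I.** Upper bounds on the amplitude penalty $\kappa$. The value reported in [1] is about 3. Appendix F gives the inputs.

| Burst and noise | $n$ | Band known | Band unknown |
|---|---|---|---|
| (i) One-pixel Gaussian pulse, any spectrum | 400 | 1.02 | 1.18 |
| (ii) The same, with the veto limiting every stationary noise to one false alarm per hour | 400 | 1.27 | 1.41 |
| (iii) Any fixed waveform within 2 s, $G\le10$ | 24000 | 1.18 | 1.64 |
| (iv) Gaussian burst in 40 independent pixels, white pixel noise, tile test | $\to\infty$ | 0.70 | 0.75 |

Row (iv) is below one because the ideal test does not accumulate energy over a long burst [3]. The tile test does so while keeping its guarantee.

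The bursts simulated in [1] are random but have a fixed peak, so part (c) gives the most direct comparison. With the settings of row (iii) and unknown band, a peak pixel of modulus 4.9 suffices. The pixel variance in [1] is $0.18\sigma^2$, where $\sigma$ is the r.m.s. of the raw noise. If demodulation and sampling preserve the peak of the envelope, our bound is $2.1\sigma$. The values reported there are $4.7\sigma$ for the $t$-test and $1.5\sigma$ for the ideal test.

At small false alarm probability the penalty disappears, even against a test that knows the waveform. Run the tile test on $Y_j=(x_{j-k},\dots,x_{j+k})$ for every $k\ge0$, at level $2^{-k-1}\alpha$ and with $p=\ln(1/\alpha)$. The combined test has level $\alpha$ over $\mathcal G$. It uses no knowledge of spectrum, band, duration or waveform.

**Theorem 6.** Fix a nonzero noise in $\mathcal G$ whose spectral measure has no atoms. Fix a finitely supported waveform $q$ with finite matched-filter signal-to-noise ratio $\rho>0$. Let $\alpha\to0$ and $n/p\to\infty$, and add the burst $Aq$ with $A\rho=c\sqrt{2p}$.

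- If $c>1$, the combined test detects it at $j=0$ with probability tending to one.
- If $c<1$, every test with false alarm probability at most $\alpha$ for this noise detects it with probability tending to zero.

### C. The role of the test parameters

The false alarm guarantees hold for every $n$, so $n$ can be chosen for sensitivity and latency. Equation (3) gives $\tau/\ln(1/\alpha)\approx1+\ln(1/\alpha)/(2n)$. A burst of $\ell$ pixels also raises its own normalization, which is negligible when $n\gg\ell\eta$.

Long windows have two costs. The latency is $n-1$ pixels, and more drift accumulates within the window. If the power gain varies by a factor $r$ across the window, $T_j$ changes by at most that factor.

For tiles, $p$ can be chosen to minimize the threshold (2). A fixed approximate whitening filter brings $\Omega_j$ closer to one. Errors in that filter can cost sensitivity but do not affect the level.

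### D. Computational cost

The triangular average is two successive running means of length $n$. After filtering, the pixel test therefore needs about ten operations per pixel, for any $n$. A tile needs $O(D^2)$ operations to update $R_j$ and $O(D^3)$ to evaluate $U_j$.

## V. Discussion

For Gaussian noise, the simulated robustness of [1] is replaced by an exact worst-case formula. Gaussian lines, however narrow or strong, need not cause excess false alarms. The amplitude penalty falls from about 3 to the values in Table I, and asymptotically to one against the matched filter.

Several limits remain.

- Table I concerns the stated burst models. It is not a rerun of the simulations in [1].
- Theorem 3 is useful only for narrow bands. Wideband non-Gaussian noise and lines of constant amplitude are covered here only by the veto, whose latency is the inverse of the false alarm rate.
- The tests detect excess power and not dropouts.
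- We do not know whether Theorem 2 holds without the factor $\Omega_j$. If it does, the tile test could be made invariant under invertible linear changes of the tile coordinates.

## Appendix: Proofs

### A. Theorem 1

Write $X_j=c_j^*\xi$, where $\xi$ is a standard complex Gaussian vector on the span of the $c_j$, $|j|<n$. Then $V_0=\xi^*C\xi$.

The function $h$ increases from $0$ to $h_\infty=c_0^*C^{-1}c_0$. Since $C\succeq c_0c_0^*/n$, we have $h_\infty\le n$. By Cauchy–Schwarz, $T_0\le h_\infty$. We may therefore assume $\eta<h_\infty$, and choose $s$ with $h(s)=\eta$.

*An exact formula.* An alarm is the event $\xi^*Q\xi>0$, where $Q=(s/\eta)c_0c_0^*-sC$. This rank-one perturbation of a negative definite matrix has at most one positive eigenvalue. The vector $(1+sC)^{-1}c_0$ is an eigenvector with eigenvalue 1. Call the other eigenvalues $-\lambda_i\le0$. The squared moduli of the coordinates of $\xi$ in an eigenbasis are independent unit exponentials, so

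$$\mathrm P(T_0>\eta)=\prod_i(1+\lambda_i)^{-1}.$$

The product $\prod_i(1+\lambda_i)$ is the derivative at $z=1$ of

$$\det(z-Q)=\det(z+sC)\,[1-h(s/z)/\eta].$$

Hence

$$\mathrm P(T_0>\eta)=\frac{e^{-L(s)}}{\beta},\qquad \beta=\frac{sh'(s)}{h(s)}>0. \tag{A1}$$

*A lower bound on $L$.* The function

$$g(u)=\frac{u}{h(u)}=\min\{y^*(1+uC)y:\ c_0^*y=1\}$$

is a minimum of affine functions of $u$, and so is concave. Its slope at $s$ is $(1-\beta)/\eta$. This is at least its limiting slope $1/h_\infty\ge1/n$, so $\beta\le1-\eta/n$.

The tangent at $s$ gives $g(u)\le[\beta s+(1-\beta)u]/\eta$. By the Lemma,

$$L(s)=\int_0^s\frac{d(u)}u\,du\ge\int_0^s\frac{du}{g(u)}\ge\frac{\eta\ln(1/\beta)}{1-\beta}.$$

*Maximizing over $\beta$.* Equation (A1) now gives

$$\ln\mathrm P(T_0>\eta)\le f(\beta):=\Big(\frac\eta{1-\beta}-1\Big)\ln\beta .$$

On $(0,1)$ we have $\beta\ln\beta+1-\beta\ge(1-\beta)^2/2$, by Taylor's theorem at 1. Therefore

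$$\beta f'(\beta)=\eta\,\frac{\beta\ln\beta+1-\beta}{(1-\beta)^2}-1\ge\frac\eta2-1\ge0 .$$

It follows that $f(\beta)\le f(1-\eta/n)=(n-1)\ln(1-\eta/n)\le f(1^-)=-\eta$.

*Equality.* We have $w_0=1/n$ and $w_j+w_{j-n}=1/n$ for $0<j<n$. For a sequence of period $n$, $V_0$ is thus the plain average over one period, and Eq. (1) applies. ∎

### B. Theorem 2

*The case $D=1$.* Let $X_j=c_j\cdot\xi$ be a real stationary Gaussian sequence, with $V=\sum_j w_jX_j^2$ and $T=X_0^2/V$. The Gamma integral gives

$$\mathrm ET^p=\frac1{2^p\Gamma(p)}\int_0^\infty\mathrm E\big[(sX_0^2)^pe^{-sV/2}\big]\frac{ds}s. \tag{A2}$$

The weight $e^{-sV/2}$ has mean $e^{-L/2}$ and changes the covariance of $\xi$ to $(1+sC)^{-1}$. The expectation inside (A2) is therefore $m_p(1)h^pe^{-L/2}$.

By the Lemma, $h^p\,ds/s\le L^{p-1}dL$. For any $\omega>0$,

$$\int_0^\infty h^pe^{-\omega L/2}\,\frac{ds}s\le\Gamma(p)\,(2/\omega)^p. \tag{A3}$$

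Taking $\omega=1$ gives $\mathrm ET^p\le m_p(1)$.

*General $D$.* We average over directions, as in the method of mixtures [18]. For fixed $a\in\mathbb R^D$, the sequence $a\cdot Y_j$ is stationary and Gaussian, with statistic $T(a)=(a\cdot Y_0)^2/a^TR_0a$.

Suppose $R_0$ is nonsingular and write $\lambda=\lambda_{\min}(R_0)$. Use $|a|^2\le a^TR_0a/\lambda$ in the Gaussian density, and substitute $a=\sqrt\lambda\,R_0^{-1/2}z$, whose Jacobian is $\Omega_0$. This gives

$$\int T(a)^p\frac{e^{-|a|^2/2}\,da}{(2\pi)^{D/2}}\ \ge\ \Omega_0\,\mathrm E_z\frac{|z\cdot R_0^{-1/2}Y_0|^{2p}}{|z|^{2p}}=\frac{m_p(1)}{m_p(D)}\,U_0^p. \tag{A4}$$

Here $z$ is standard normal, and the equality uses the independence of its length and direction. The left side has expectation at most $m_p(1)$. This proves the moment bound, and Markov's inequality gives the level. ∎

### C. Theorem 3

We use Ball's form of the Brascamp–Lieb inequality [19]. If unit vectors $e_i$ and numbers $a_i>0$ satisfy $\sum_ia_ie_ie_i^T=1$ on $\mathbb R^r$, then for integrable $f_i\ge0$,

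$$\int_{\mathbb R^r}\prod_if_i(e_i\cdot z)^{a_i}\,dz\le\prod_i\Big(\int_{\mathbb R}f_i\Big)^{a_i}.$$

Its application to characteristic functions follows [19,20].

*Setup.* By (A4) it suffices to treat a scalar sequence $X_j=c_j\cdot\xi$, with $c_j\in\ell^2$. Let $\mathcal H$ be the span of the $c_j$, $|j|<n$, and let $r=\dim\mathcal H$. Every $v\in\mathcal H$ is band limited, so Fourier inversion and Cauchy–Schwarz give $v_k^2\le b|v|^2$. Equivalently, the projection $\pi_k$ of the $k$th coordinate vector onto $\mathcal H$ has $|\pi_k|^2\le b$.

*Tilting.* Fix $s$ and put $B=sC$. Take $\mu=\pm\sqrt{2p/(K_1h)}$ and $\theta=\mu\sqrt s\,(1+B)^{-1}c_0$. Then $|\theta|^2+\theta^TB\theta=\mu^2h$. Since $K_1\ge1$, every component satisfies $|\theta_k|\le\theta_0$. Completing the square,

$$\mu\sqrt s\,X_0-\tfrac12sV=\theta\cdot\xi+\tfrac12\theta^TB\theta-\tfrac12(\xi-\theta)^TB(\xi-\theta).$$

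Write $e^{-y^TBy/2}=\mathrm E_z\,e^{iy\cdot B^{1/2}z}$, with $z$ standard normal on $\mathcal H$. Independence of the $\xi_k$ and the definition of $K_1$ give

$$\mathrm E\,e^{\mu\sqrt sX_0-sV/2}\le e^{K_1\mu^2h/2}\,I,\qquad I=\mathrm E_z\prod_k\big|\phi_{\theta_k}(\pi_k\cdot B^{1/2}z)\big|. \tag{A5}$$

To justify the infinite product, first set $\xi_k=0$ for $|k|>N$. Then let $N\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.

*Bounding $I$.* Put $v_k=B^{1/2}(1+B)^{-1/2}\pi_k$ and $a_k=|v_k|^2$. Then $a_k\le b$, $\sum_ka_k=d$, and

$$(1+B)^{-1}+\sum_kv_kv_k^T=1 .$$

The substitution $z\mapsto(1+B)^{-1/2}z$ gives

$$I=\frac{e^{-L/2}}{(2\pi)^{r/2}}\int e^{-z^T(1+B)^{-1}z/2}\prod_k|\phi_{\theta_k}(v_k\cdot z)|\,dz .$$

Apply Brascamp–Lieb with $f_k(y)=|\phi_{\theta_k}(\sqrt{a_k}\,y)|^{1/a_k}$ along each nonzero $v_k$, and with $e^{-y^2/2}$ along the eigenvectors of $(1+B)^{-1}$. To keep the family finite, replace the factors with $|k|>N$ by $e^{-(v_k\cdot z)^2/2}$, merge them with the Gaussian factor, and then use Fatou's lemma. The exponents sum to $r$, so

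$$I\le e^{-L/2}\Lambda^{d}\le e^{-\omega L/2},\qquad \omega=1-2\ln\Lambda .$$

*Moments.* For real $y$ we have $|y|^{2p}\le(2p/e|\mu|)^{2p}(e^{\mu y}+e^{-\mu y})$. Together with (A5), this gives

$$\mathrm E\big[(sX_0^2)^pe^{-sV/2}\big]\le2\,(2pK_1h/e)^p\,e^{-\omega L/2}.$$

Equations (A2) and (A3) yield $\mathrm ET^p\le2(2pK/e)^p$. Stirling's lower bound gives $(2p/e)^p\le m_p(1)$, and (A4) completes the proof of the moment bound.

*The limit $pb\to0$.* Both $\theta_0$ and $b$ tend to zero, and $K_1\to1$. For small $\theta$ the tilted laws have variances near one and bounded third moments. Given $\varepsilon>0$, there is thus a $\delta>0$ such that $|\phi_\theta(y)|\le e^{-(1-\varepsilon)y^2/2}$ for $|y|\le\delta$.

The tilted densities converge in $L^1$ as $\theta\to0$ and are bounded in $L^2$. Hence $|\phi_\theta(y)|\le\zeta<1$ for $|y|>\delta$, and $\|\phi_\theta\|_2$ is bounded. The integral defining $\Lambda$ is then at most $(1-\varepsilon)^{-1/2}+O(a^{-1/2}\zeta^{1/a-2})$, so $\Lambda\to1$.

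*Exponential innovations.* Here $\ln\mathcal M(\theta)=-\theta-\ln(1-\theta)$, so $K_1\le1/(1-\theta_0)$. Also $|\phi_\theta(y)|^2=[1+y^2/(1-\theta)^2]^{-1}$. With $u=1/(2a)$, the integral defining $\Lambda$ equals

$$(1-\theta)\sqrt u\,\frac{\Gamma(u-\frac12)}{\Gamma(u)}\le\frac{1+\theta_0}{\sqrt{1-2b}},$$

by log-convexity of $\Gamma$. This proves Eq. (4). ∎

### D. Theorem 5

(a) Condition on the noise. By Anderson's inequality [21], shifting a centered Gaussian cannot increase the probability of a centered disk. Equation (3) therefore gives a conditional detection probability of at least $e^{-\tau V'/\gamma}$. Since $\mathrm EV'=1$, Jensen's inequality gives $e^{-\tau/\gamma}$. The ideal test has detection probability $e^{-u_0^2/(1+\gamma)}$. Solving both expressions for $\gamma$ gives Eq. (5).

(b) Let $J$ be the block of $\ell$ pixels, and let $j\in J$ maximize $|X_j|$. Then

$$V_j\le\frac\ell n|X_j|^2+V^+,\qquad V^+=\sum_{i\notin J}w_{\operatorname{dist}(i,J)}|Z_i|^2 .$$

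We have $\mathrm EV^+\le1$, and $\sqrt{V^+}$ is a $\sqrt{G/n}$-Lipschitz function of a standard complex Gaussian vector. Gaussian concentration [22] gives $\sqrt{V^+}\le1+\sqrt{G\nu/n}$, except with probability $e^{-\nu}$. Outside this exceptional event, $\max_J|X_j|>u_1$ implies an alarm.

Define $F(A,u)=\mathrm P(\max_J|Aq_j+Z_j|\le u)$. The event is jointly convex in $(A,u,Z)$, so $F$ is log-concave by Prékopa's theorem on marginals [23]. The point $(A,u_0)$ is a convex combination of $(0,u_*)$ and $(kA,u_1)$, with weights $1-1/k$ and $1/k$. A union bound gives $F(0,u_*)\ge P_*$. Therefore

$$P_0=F(A,u_0)\ge P_*^{\,1-1/k}\,F(kA,u_1)^{1/k}.$$

Rearranging, and adding the exceptional probability, proves the claim.

(c) At the given pixel, the noise component along the burst is normal with variance $1/2$. Hence $|X_j|>u_1$ there with probability at least $\Phi(\sqrt2\,\delta)$. Now apply the first paragraph of (b). ∎

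### E. Theorem 6

Let $\Sigma_k$ be the covariance matrix of $(x_{-k},\dots,x_k)$. It is nonsingular because the spectral measure has infinite support. Once this window contains the support of $q$, the quantity $\rho_k^2=q^T\Sigma_k^{-1}q$ increases to $\rho^2$.

By the Neyman–Pearson lemma, no test has detection probability above $\Phi(A\rho-z_\alpha)$, where $z_\alpha=\Phi^{-1}(1-\alpha)\sim\sqrt{2p}$. This settles the case $c<1$.

For $c>1$, fix $k$ with $c\rho_k>\rho$. Without the burst, Isserlis' formula bounds the variance of each entry of $R_0$ by a constant times

$$n^{-1}\sum_{|l|\le2n+2k}\operatorname{Cov}(x_0,x_l)^2 .$$

This tends to zero by Wiener's lemma, since the spectral measure has no atoms. The burst contributes a term of trace at most $(2k+1)A^2|q|^2/n\to0$, and the cross terms vanish by Cauchy–Schwarz.

Thus, in probability, $R_0\to\Sigma_k$, $\Omega_0^{1/p}\to1$ and $Y_0/A\to q$. It follows that

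$$\frac{U_0}{2p}\to\frac{c^2\rho_k^2}{\rho^2}>1 .$$

By Stirling's formula, the threshold $[2^{k+1}e^pm_p(2k+1)]^{1/p}$ is asymptotic to $2p$. ∎

### F. Inputs to Table I

Pairs of values refer to known and unknown band. Throughout, $u_0^2=11.878$ and $\ln(1/\alpha)=11.878,\ 15.769$.

**Row (i).** Equation (3) gives $\tau=12.06,\ 16.09$. Insert these in Eq. (5).

**Row (ii).** Take $M=144000$ and let $N_b$ be the number of bands. Choose $\eta_1$ so that $(2M+1)N_b\,\alpha_n(\eta_1)=0.01$. The corresponding values of $\tau$ are $\tau_1=17.55,\ 21.63$.

By Theorem 1, with probability at least 0.99 all noise-only statistics within $M$ steps are at most $\eta_1$. On that event, a pulse giving $T_0>\eta_1$ must have increased $|X_0|$. This lowers the other statistics in its band, so the alarm survives the veto.

It therefore suffices that $e^{-\tau_1/\gamma}=0.81$, which gives $\gamma=83.3,\ 102.7$. The ideal test needs $\gamma=52.2$.

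**Row (iii).** Take $\eta=\ln(1/\alpha)$, $\ell=80$, $\nu=5$, $P_0=0.2$ and $P_*=0.25$. Then $u_*=2.161$ and $u_1=3.677,\ 4.266$. Hence $k=1.180,\ 1.638$, and both miss probabilities are below 0.2. The peak value 4.9 follows from part (c) with $\delta=0.62$.

**Row (iv).** Let each of the 40 burst pixels have variance $\gamma$, and take $D=80$ and $p=45$. Equation (2) gives thresholds $157.8,\ 172.1$. As $n\to\infty$, the statistic of the aligned tile converges in distribution to $(1+\gamma)\chi^2_{80}$. The 20% quantile of $\chi^2_{80}$ is 69.2, so $\gamma=1.28,\ 1.49$. The ideal test needs $(1-e^{-u_0^2/(1+\gamma)})^{40}=0.2$, which gives $\gamma=2.67$.
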